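# Short proofs for minimal codes from algebraic immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding, Mesnager and Tang gave two constructions of binary minimal codes from high algebraic immunity. They deduced that windows of length at least $m(m+1)/2$ of a maximal-length sequence form a minimal code of dimension $m$, and stated two lower bounds on its distance. We prove these results from first principles, with one short argument for each algebraic statement. The original proof of the second distance bound rests on a false inequality. We prove that bound with its stated constant, and improve it for large $m$.

## 1. Statements and previous work

Let $q=2^m$, $n=q-1$ and $K=\mathrm{GF}(q)$, and let $\mathrm{Tr}:K\to\mathbb F_2$ be the trace. In any basis of $K$, a Boolean function on $K$ is a unique multilinear polynomial in $m$ coordinates. Its degree does not depend on the basis. The functions of degree at most $\ell$ form the Reed–Muller code $\mathrm{RM}(\ell,m)$.

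A binary linear code is *minimal* if the support of a nonzero word is never contained in the support of a different word.

For $D\subseteq K$, the inequality $\mathrm{AI}(D)\ge t$ means that no nonzero function of degree less than $t$ vanishes on $D$. For $F:K\to\mathbb F_2^r$, the inequality $\mathrm{AI}(F)\ge t$ means that $\mathrm{AI}(F^{-1}(y))\ge t$ for all $y\in\mathbb F_2^r$. Put
$$\mathcal C(D)=\{(\mathrm{Tr}(ax))_{x\in D}:a\in K\}.$$

The paper [1] does not label one result as its main theorem, so we prove both its general constructions and the explicit family they lead to. All references to [1] are to the April 2020 arXiv text.

**Theorem A** (the constructions; [1, Theorems 6, 34, 11 and Corollary 7]). *Let $\mathcal C\subseteq \mathrm{RM}(\ell,m)$ be a linear code of dimension $k$.*

*(a) The restriction $\mathcal C|_D$ is minimal of dimension $k$ if and only if $\mathcal C$ is minimal and no product of two nonzero words of $\mathcal C$, equal or not, vanishes on $D$. In particular, this holds if $\mathcal C$ is minimal and $\mathrm{AI}(D)\ge2\ell+1$.*

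*(b) If $\mathcal C$ is minimal, $k>1$ and $\mathrm{AI}(F)\ge2\ell+1$, then $\{f+u\cdot F: f\in\mathcal C,\ u\in\mathbb F_2^r\}$ is minimal of dimension $k+r$.*

*(c) If $D\subseteq K^*$ and $\mathrm{AI}(D\cup\{0\})\ge t\ge3$, then $\mathcal C(D)$ is minimal, of dimension $m$ and distance at least $\sum_{i=0}^{t-2}\binom{m-1}{i}$.*

The printed statement of (b) omits the minimality of $\mathcal C$. That hypothesis is used in the printed proof, and it is necessary because subcodes of minimal codes are minimal.

**Theorem B** (the explicit family; [1, Theorem 17]). *Let $\alpha$ be a primitive element of $K$, let $h\in\mathbb Z$, and let $D=\{\alpha^h,\dots,\alpha^{h+\delta-1}\}$. Suppose that $3\le t\le m$ and $\sum_{i=1}^{t-1}\binom mi\le\delta\le n$. Then $\mathcal C(D)$ is a minimal $[\delta,m,d]$ code with*
$$d\ge\sum_{i=0}^{t-2}\binom{m-1}{i} \tag{1}$$
*and*
$$d\ge\frac{\delta-1}{2}-\frac{\sqrt q}{2\pi}\ln\frac{4n}{\pi}. \tag{2}$$

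Taking $t=3$ gives the minimal $[m(m+1)/2,\,m]$ codes of [1, Corollary 18].

### Previous proofs

The only proofs of these theorems that I know are those in [1]. Other methods give explicit minimal codes of length $O(m)$ (see [2, 3]), but they concern different codes.

The argument for (2) in [1] is not valid. It uses [1, Lemma 16], which asserts that
$$\sum_{j=1}^{q/2-1}\frac1{\sin(\pi j/n)}\le\frac n{2\pi}\ln\frac{4n}{\pi}.$$
This fails for every $m\ge2$. Since $\sin u\le u$, the left side exceeds $\frac n\pi\ln\frac q2$, and $(q/2)^2>4n/\pi$. For $m=3$ the two sides are about $4.61$ and $2.44$.

Restoring the missing factor $2$ doubles the logarithmic term in (2), which gives Sarwate's bound [4]. Even Cochrane's sharper trigonometric estimate [5] gives the leading coefficient $2/\pi^2$, where (2) needs $1/(2\pi)$.

### What is new

| Statement | Proof in [1] | Proof here |
|---|---|---|
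| Theorem A(b) | An auxiliary lemma and four cases | One identity on each fibre |
| Distance in Theorem A(c) | Two lemmas and Mesnager's bound on annihilator dimensions [6] | Multiplication by one coordinate |
| Minimality and (1) in Theorem B | Generator polynomials of punctured and shortened Reed–Muller codes | Cayley–Hamilton |
| Bound (2) | Quoted facts on Gauss sums and a false lemma | One averaging argument |

The proofs in the first three rows use only linear algebra. The last is comparable in length to the invalid argument it replaces. It uses only elementary Fourier series, and it gives the following estimate.

**Proposition C.** *Let $m\ge2$, $a\in K^*$, $1\le\delta\le n$ and $S=\sum_{i=0}^{\delta-1}(-1)^{\mathrm{Tr}(a\alpha^i)}$. Then*
$$\Bigl|S+\frac\delta n\Bigr|\le U:=\frac{\sqrt{q/2}}{\pi}\Bigl(5+\ln\frac q9\Bigr).$$

Asymptotically, this divides the logarithmic term in (2) by $\sqrt2$. I do not claim that this constant is optimal.

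The underlying ideas are classical. Binary minimal codes are the intersecting codes of Cohen and Lempel [7]. Counting low-degree multiples of a function is the idea behind the nonlinearity bounds of Lobanov [8], Carlet [9] and Mesnager [6]. The recurrence in Section 3 is Key's linear complexity bound [10], and the use of consecutive powers for algebraic immunity follows Carlet and Feng [11]. Smoothing an interval is standard in work on the Pólya–Vinogradov inequality, where it goes back to Landau; see [12, 13].

## 2. Proof of Theorem A

**(a)** Let $E$ be any linear space of Boolean functions. We claim that
$$E|_D\text{ is minimal of dimension }\dim E\iff (fg)|_D\ne0\text{ for all nonzero }f,g\in E. \tag{3}$$
The case $f=g$ of the right side says that restriction to $D$ is injective. For $f\ne g$, the product $fg$ vanishes on $D$ exactly when the support of $f|_D$ lies in that of $(f+g)|_D$. As $(f,g)$ runs over pairs of distinct nonzero words, so does $(f,f+g)$. This proves (3).

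Applying (3) to $D$ and to $K$ gives the equivalence in (a). If $\mathcal C$ is minimal, each product $fg$ is nonzero of degree at most $2\ell$, so it cannot vanish on $D$ when $\mathrm{AI}(D)\ge2\ell+1$. ∎

Below we use the fact that *two nonzero linear forms have a nonzero product*. Indeed, their kernels each contain half the space and share the origin, so they cannot cover it.

**(b)** Suppose that $(f+u\cdot F)(g+v\cdot F)=0$ with $f,g\in\mathcal C$. It suffices to show that $(f,u)=0$ or $(g,v)=0$. The case of equal pairs then gives the dimension, and (3) gives minimality.

For each $y\in\mathbb F_2^r$, the function $(f+u\cdot y)(g+v\cdot y)$ has degree at most $2\ell$ and vanishes on $F^{-1}(y)$. Hence
$$(f+u\cdot y)(g+v\cdot y)=0\quad\text{on }K,\text{ for every }y.$$
Taking $y=0$ gives $fg=0$, so by (3) and symmetry we may assume $f=0$. If $u=0$ we are done. Otherwise $g$ equals the constant $v\cdot y$ whenever $u\cdot y=1$. A minimal code of dimension greater than $1$ does not contain the constant $1$, so $g=0$. Now $(u\cdot y)(v\cdot y)=0$ for all $y$, which forces $v=0$. ∎

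**(c)** A product of two nonzero linear forms is nonzero, has degree at most $2$, and vanishes at $0$. It therefore cannot vanish on $D$, and (3) gives minimality and dimension $m$.

Given a nonzero linear form, choose coordinates in which it is $x_1$. The functions $x_1\,p(x_2,\dots,x_m)$ with $\deg p\le t-2$ form a space of dimension $\sum_{i=0}^{t-2}\binom{m-1}{i}$. They have degree less than $t$ and vanish wherever $x_1=0$. By hypothesis, they are therefore determined by their values on $\{x\in D:x_1=1\}$. The size of this set, which is the weight of the codeword, is thus at least that dimension. ∎

## 3. Proof of Theorem B

### Minimality, dimension and (1)

Let $V$ be the space of functions of degree less than $t$ that vanish at $0$. Its dimension is $\sum_{i=1}^{t-1}\binom mi\le\delta$. The map $f(x)\mapsto f(\alpha x)$ is a linear operator on $V$. By Cayley–Hamilton, for each $f\in V$ the sequence $f(\alpha^i)$ satisfies a monic linear recurrence of order $\dim V$.

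If $f$ vanishes on $D$, this sequence has $\delta$ consecutive zeros, so all later terms vanish. Since $\alpha$ is primitive, $f=0$. Thus $\mathrm{AI}(D\cup\{0\})\ge t$, and Theorem A(c) applies. ∎

Only the analytic bound (2) remains.

### Proof of Proposition C

We compare $S$ with its average over small shifts of the window.

Put $s_i=(-1)^{\mathrm{Tr}(a\alpha^i)}$ and $\theta=\delta/n$. Nonzero linear forms are balanced, so over a period $\sum_i s_i=-1$, and $\sum_i s_is_{i+k}=-1$ for $0<k<n$. If $z^n=1$ and $z\neq1$, it follows that
$$\Bigl|\sum_{i=0}^{n-1}s_iz^i\Bigr|^2=n-\sum_{k=1}^{n-1}z^k=q.$$
Hence the $1$-periodic step function $\sigma(x)=s_{\lfloor nx\rfloor}$ has mean $-1/n$, and all its Fourier coefficients have modulus at most $\sqrt q/n$. The sliding sum $W(x)=n\int_x^{x+\theta}\sigma$ therefore satisfies
$$|W(x)-S|\le2n|x|,\qquad \widehat W(0)=-\theta,\qquad |\widehat W(j)|\le\frac{\sqrt q\,|\sin\pi j\theta|}{\pi|j|}\quad(j\ne0).$$

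For $0<\eta<1/2$, let $X$ be a random variable with density $(\eta-|x|)/\eta^2$ on $[-\eta,\eta]$. Direct integration gives
$$\mathbb E|X|=\frac\eta3,\qquad \mathbb E\ln\frac{\eta}{|X|}=\frac32,\qquad w_j:=\mathbb E\cos2\pi jX=\Bigl(\frac{\sin\pi j\eta}{\pi j\eta}\Bigr)^2\ge0,$$
with $w_0=1$. By Parseval's identity, $\mathbb E\,W(X)=\sum_{j\in\mathbb Z}w_j\widehat W(j)$. Consequently
$$|S+\theta|\le\frac{2n\eta}{3}+\frac{2\sqrt q}{\pi}\sum_{j\ge1}\frac{w_j|\sin\pi j\theta|}{j}. \tag{4}$$

The square-integrable function $-\ln|2\sin\pi y|$ has Fourier series $\sum_{j\ge1}\cos(2\pi jy)/j$. Parseval's identity thus also gives, for every real $y$,
$$\sum_{j\ge1}\frac{w_j\cos2\pi jy}{j}=-\mathbb E\ln|2\sin\pi(y+X)|.$$
Since $2\sqrt2\,|\sin u|\le1+2\sin^2u=2-\cos2u$, we obtain
$$\begin{aligned}
2\sqrt2\sum_{j\ge1}\frac{w_j|\sin\pi j\theta|}{j}
&\le-2\,\mathbb E\ln|2\sin\pi X|+\mathbb E\ln|2\sin\pi(\theta+X)|\\
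&\le 3-\ln(2\sin^2\pi\eta).
\end{aligned}$$
In the last step, the second expectation is at most $\ln2$, and $|\sin\pi X|\ge(|X|/\eta)\sin\pi\eta$ by concavity.

Take $\pi\eta=3/\sqrt{2q}$. Then $\sin\pi\eta\ge\pi\eta\,(1-\frac3{4q})\ge\pi\eta\,e^{-1/q}$, so (4) becomes
$$|S+\theta|\le\frac{\sqrt{q/2}}{\pi}\Bigl[\Bigl(2-\frac2q\Bigr)+\Bigl(3+\ln\frac q9+\frac2q\Bigr)\Bigr]=U.\qquad∎$$

### Deduction of (2)

Absorb $\alpha^h$ into $a$. A nonzero codeword has weight $(\delta-S)/2$, so (2) says that
$$S\le B:=1+\frac{\sqrt q}{\pi}\ln\frac{4n}{\pi}.$$
For $m\ge10$ we have $5-\ln9<(\sqrt2-1)\ln q$ and $q<4n/\pi$. Hence $S\le U<\frac{\sqrt q}{\pi}\ln q<B$.

For $3\le m\le 9$, we use that $S$ is an integer with $S\le U-\delta/n$. When $m=3$ or $4$, the hypothesis $\delta\ge m(m+1)/2$ gives $\delta/n\ge2/3$. Evaluating the formulas for $U$ and $B$ gives:

| $m$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
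| $U<$ | 3.11 | 5.02 | 7.99 | 12.54 | 19.50 | 30.07 | 46.05 |
| so $S\le$ | 2 | 4 | 7 | 12 | 19 | 30 | 46 |
| $B>$ | 2.96 | 4.75 | 7.61 | 12.16 | 19.31 | 30.45 | 47.65 |

In every case $S\le B$. This completes the proof of Theorem B. ∎

## 4. Lengths below $m(m+1)/2$

The criterion of [1, Theorem 20] for shorter codes is also an instance of (3). Let $\kappa=m(m+1)/2$ and $1\le\epsilon<\kappa-m$. The words $(f(\alpha^i))_{0\le i<n}$ with $\deg f\le2$ and $f(0)=0$ form a cyclic code of dimension $\kappa$. Let $g$ be its generator polynomial, and put $\mathfrak C_\epsilon=\{pg:\deg p<\epsilon\}$.

**Corollary.** *If $D$ consists of $\kappa-\epsilon$ consecutive powers of $\alpha$, then $\mathcal C(D)$ is minimal if and only if $\mathfrak C_\epsilon$ has distance greater than $2^{m-2}$.*

*Proof.* The code $\mathcal C(D)$ does not depend on the starting exponent, so let $D$ be the last $\kappa-\epsilon$ positions. Since $\deg g=n-\kappa$, the code $\mathfrak C_\epsilon$ consists of the words of the cyclic code that vanish on $D$.

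The set $D$ contains $m$ consecutive powers of $\alpha$, which form a basis of $K$, so $\mathcal C(D)$ has dimension $m$. By (3), it fails to be minimal exactly when $\mathfrak C_\epsilon$ contains a product of two distinct nonzero linear forms. These products are the indicators of the flats of codimension $2$ that miss $0$.

Finally, nonzero words of $\mathrm{RM}(2,m)$ have weight at least $2^{m-2}$, with equality exactly for indicators of flats of codimension $2$ [14, Chapter 13]. ∎

## References

1. H. Chen, C. Ding, S. Mesnager, C. Tang, *A novel application of Boolean functions with high algebraic immunity in minimal codes*, arXiv:2004.04932 (2020).
2. N. Alon, A. Bishnoi, S. Das, A. Neri, *Strong blocking sets and minimal codes from expander graphs*, Trans. Amer. Math. Soc. 377 (2024), 5389–5410.
3. Hao Chen, *A simple explicit construction of smaller strong blocking sets*, arXiv:2610.12819 (2026).
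4. D. V. Sarwate, *An upper bound on the aperiodic autocorrelation function for a maximal-length sequence*, IEEE Trans. Inform. Theory 30 (1984), 685–687.
5. T. Cochrane, *On a trigonometric inequality of Vinogradov*, J. Number Theory 27 (1987), 9–16.
6. S. Mesnager, *Improving the lower bound on the higher order nonlinearity of Boolean functions with prescribed algebraic immunity*, IEEE Trans. Inform. Theory 54 (2008), 3656–3662.
7. G. Cohen, A. Lempel, *Linear intersecting codes*, Discrete Math. 56 (1985), 35–43.
8. M. Lobanov, *Tight bound between nonlinearity and algebraic immunity*, IACR ePrint 2005/441.
9. C. Carlet, *On the higher order nonlinearities of algebraic immune functions*, CRYPTO 2006, LNCS 4117.
10. E. L. Key, *An analysis of the structure and complexity of nonlinear binary sequence generators*, IEEE Trans. Inform. Theory 22 (1976), 732–736.
11. C. Carlet, K. Feng, *An infinite class of balanced functions with optimal algebraic immunity, good immunity to fast algebraic attacks and good nonlinearity*, ASIACRYPT 2008, LNCS 5350.
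12. C. Pomerance, *Remarks on the Pólya–Vinogradov inequality*, Integers 11 (2011), 531–542.
13. D. A. Frolenkov, K. Soundararajan, *A generalization of the Pólya–Vinogradov inequality*, Ramanujan J. 31 (2013), 271–279.
14. F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.
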